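\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Boundary unique continuation for the regional fractional Laplacian]{Strong unique continuation and vanishing orders at the boundary for the regional fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it 2020 Mathematics Subject Classification:} 35R11, 35B60, 35C20.\\
\indent{\it Keywords:} Regional fractional Laplacian; unique continuation; Almgren frequency; vanishing order.}

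\begin{abstract}
We prove the strong unique continuation property at $C^{1,1}$ boundary points for Schr\"odinger equations driven by the regional fractional Laplacian, under Neumann conditions for every $s\in(0,1)$ and under Dirichlet conditions for $s>1/2$. We determine all vanishing orders and blow-up profiles, show that each of them occurs, and obtain a Donnelly--Fefferman type bound on the order. The proofs rest on an Almgren type monotonicity formula for a weighted local extension of the regional operator.
\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $N\ge2$, $s\in(0,1)$ and a bounded Lipschitz domain $\Omega\subset\R^N$. We ask how fast a nontrivial solution of
\begin{equation}\label{eq}
(-\Delta)^s_\Omega u=hu\quad\text{in }\Omega,\qquad\text{where}\quad
(-\Delta)^s_\Omega u(x)=c_{N,s}\,\mathrm{P.V.}\!\int_\Omega\frac{u(x)-u(\xi)}{|x-\xi|^{N+2s}}\,d\xi,
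\end{equation}
can vanish at a point of $\partial\Omega$. The operator in \eqref{eq} is the \emph{regional fractional Laplacian}. Depending on the boundary condition, it generates the censored or the reflected stable process \cite{BBC,GM}. The \emph{strong unique continuation property} at a point means that only the zero solution vanishes there to infinite order.

For the fractional Laplacian $(-\Delta)^s$ of $\R^N$, this property was proved at interior points by Fall and Felli \cite{FF}, who applied the frequency method of \cite{GL} to the Caffarelli--Silvestre extension \cite{CS}, and by R\"uland \cite{R1}. See \cite{R2} for quantitative versions and \cite{Pr} for critical potentials. De Luca, Felli and Vita \cite{DFV} treated $C^{1,1}$ boundary points under an exterior Dirichlet condition. They straightened the boundary, proved an Almgren formula centered on the Dirichlet--Neumann junction of the extended problem, and found the vanishing orders $k+s$, $k\in\mathbb N$. Conical points were later considered in \cite{DFV2}, and the spectral fractional Laplacian in \cite{DFS,DFV3}.

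For the regional operator, the boundary theory covers positive solutions and regularity. Bogdan, Burdzy and Chen \cite{BBC} found the decay rate $d^{2s-1}$ of positive harmonic functions for $s>1/2$, where $d$ is the distance to $\partial\Omega$. Fall \cite{Fa} and Fall and Ros-Oton \cite{FR} proved boundary regularity for the Neumann and Dirichlet problems, the latter up to a sharp threshold. A Pohozaev type identity for the Dirichlet problem is due to Djitte \cite{Dj}. These results do not exclude zeros of infinite order. To our knowledge, that question was open for every $s$ and both boundary conditions.

We answer it by bringing the method of \cite{DFV} to equation \eqref{eq}. The theorems of \cite{DFV} do not apply. Indeed, the zero extension of $u$ solves an equation for $(-\Delta)^s$ with the additional potential $c_{N,s}\int_{\Omega^c}|x-\xi|^{-N-2s}d\xi\simeq d^{-2s}$, which is critical along the whole boundary. Moreover, for Neumann solutions with $s\ge1/2$ the zero extension has in general infinite energy.

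To formulate the problem, let
\[
\E(u,v)=\frac{c_{N,s}}2\iint_{\Omega\times\Omega}\frac{(u(x)-u(\xi))(v(x)-v(\xi))}{|x-\xi|^{N+2s}}\,dx\,d\xi .
\]
We treat at the same time the Neumann and Dirichlet cases
\[
\text{(N)}\quad X=H^s(\Omega),\ \ 0<s<1,\qquad\qquad\text{(D)}\quad X=H^s_0(\Omega),\ \ \tfrac12<s<1 .
\]
For $s\le1/2$ the two spaces coincide. Let $B_r'$ be the ball of radius $r$ about $0$ in $\R^N$. We place the boundary point at the origin and assume that, for some $R>0$,
\begin{gather}
\Omega\cap B_R'=\{x\in B_R':x_N>g(x')\},\qquad g\in C^{1,1}(\R^{N-1}),\quad g(0)=0,\quad\nabla g(0)=0,\label{C11}\\
h\in W^{1,p}(\Omega)\ \text{ for some }\tfrac N{2s}<p\le\infty.\label{hp}
\end{gather}
We put $\sigma=2s-N/p>0$ and $X_R=\{\varphi\in X:\varphi=0\text{ in }\Omega\setminus B_R'\}$. A \emph{local solution} is a function $u\in X$ with
\begin{equation}\label{weak}
\E(u,\varphi)=\int_\Omega hu\varphi\,dx\qquad\text{for all }\varphi\in X_R .
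\end{equation}
It is a \emph{global solution} if \eqref{weak} holds for all $\varphi\in X$.

Our analysis takes place in $\R^{N+1}_+=\{z=(x,t):t>0\}$. Let $P(x,t)=a_{N,s}t^{2s}(|x|^2+t^2)^{-(N+2s)/2}$ be the Poisson kernel of \cite{CS}, with $\int P(x,t)\,dx=1$. Define
\begin{equation}\label{ext}
\Theta(z)=\int_\Omega P(x-\xi,t)\,d\xi,\quad U(z)=\int_\Omega P(x-\xi,t)u(\xi)\,d\xi,\quad V=V_u=\frac U\Theta,\quad w=t^{1-2s}\Theta^2 .
\end{equation}
We shall see that, with $\kappa_s=2sa_{N,s}/c_{N,s}$, the function $V$ has finite energy and weakly solves
\begin{equation}\label{extprob}
\dv(w\nabla V)=0\ \text{ in }\R^{N+1}_+,\qquad V=u\ \text{ and }\ -\lim_{t\to0^+}w\,\partial_tV=\kappa_s(-\Delta)^s_\Omega u\ \text{ on }\Omega .
\end{equation}
We write $\Theta_0$ and $w_0$ for the functions $\Theta$ and $w$ associated with the half-space $\{x_N>0\}$.

The blow-up profiles are the homogeneous solutions of the problem with weight $w_0$. To describe them, set $b_0=0$ in case (N) and $b_0=2s-1$ in case (D). Let $b_1<b_2<\cdots$ be the roots larger than $\max\{0,2s-1\}$ of
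\begin{equation}\label{ind}
\sin\pi(s-b)=\frac{\Gamma(2s)\sin\pi s}{\Gamma(1+b)\Gamma(2s-b)} .
\end{equation}
They satisfy $j+2s-1<b_j<j+s$, see Appendix \ref{B}. For $s=1/2$ the equation is $\tan\pi b=\pi b$. The root $b_1$ is the regularity threshold of \cite{FR}. With $\mathbb N=\{0,1,\dots\}$, let
\[
\Sigma=\{b_j+k:\ j,k\in\mathbb N\}.
\]
Write $(x_N,t)=\rho(\cos\vartheta,\sin\vartheta)$ with $\vartheta\in[0,\pi]$. For a polynomial $Q$ on $\R^{N-1}$ put
\begin{equation}\label{prof}
\Psi_{j,Q}(z)=\rho^{b_j}\chi_j(\vartheta)\sum_{l\ge0}\frac{(-1)^l\rho^{2l}\Delta^lQ(x')}{4^l\,l!\,(b_j+\frac32-s)_l}.
\end{equation}
Here $(\cdot)_l$ is the rising factorial, and the angular functions $\chi_j$, defined in Appendix \ref{B}, satisfy $\chi_j(0)=1$. We denote by $\PP_\gamma$ the finite dimensional space spanned by the $\Psi_{j,Q}$ with $Q$ homogeneous and $b_j+\deg Q=\gamma$.

\begin{remark}\label{nonzero}
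A nonzero $\Psi=\sum_j\Psi_{j,Q_j}\in\PP_\gamma$ has nonzero trace on $\{x_N>0,\ t=0\}$. Indeed, if $j$ is the first index with $Q_j\ne0$, then $x_N^{-b_j}\Psi(x,0)\to Q_j(x')$ as $x_N\to0^+$.
\end{remark}

Our main result gives the leading term of every solution.

\begin{Theorem}\label{Tu}
Assume \eqref{C11} and \eqref{hp}, and let $u\not\equiv0$ be a local solution, in case {\rm(N)} or {\rm(D)}. Then there are $\gamma\in\Sigma$ and $\Psi\in\PP_\gamma\setminus\{0\}$ such that
\[
\lambda^{-\gamma}(u\mathbf 1_\Omega)(\lambda x)\to\Psi(x,0)\mathbf 1_{\{x_N>0\}}\quad\text{in $L^2(B_1')$ as }\lambda\to0^+ .
\]
In particular $r^{-N-2\gamma}\int_{\Omega\cap B_r'}u^2\,dx$ has a finite positive limit as $r\to0^+$.
\end{Theorem}

We call $\gamma$ the \emph{vanishing order} and $\Psi$ the \emph{profile} of $u$. Theorem \ref{Tu} comes from a stronger statement for the extension. In it, $F$ is the straightening map of Section \ref{s:F}, $B_r^+$ is the half ball of radius $r$ in $\R^{N+1}_+$, and $\Pi_r=\{y\in B_r':y_N>0\}$.

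\begin{Theorem}\label{TV}
Under the assumptions of Theorem \ref{Tu}, there are $\gamma\in\Sigma$, $\Psi\in\PP_\gamma\setminus\{0\}$ and $\eps>0$ such that, as $\lambda\to0^+$,
\[
\big\|\lambda^{-\gamma}V(F(\lambda y),\lambda t)-\Psi(y,t)\big\|_{H^1(B_1^+,w_0)}
+\big\|\lambda^{-\gamma}u(F(\lambda y))-\Psi(y,0)\big\|_{H^s(\Pi_1)}=O(\lambda^\eps).
\]
\end{Theorem}

The last assertion of Theorem \ref{Tu} gives strong unique continuation from the boundary.

\begin{Corollary}
Assume \eqref{C11} and \eqref{hp}. If a local solution satisfies $\int_{\Omega\cap B_r'}u^2\,dx=O(r^k)$ as $r\to0^+$ for every $k\in\mathbb N$, then $u\equiv0$ in $\Omega$.
\end{Corollary}

The list of orders and profiles is exact.

\begin{Theorem}\label{Tall}
Assume \eqref{C11} and $\Omega\not\subset\overline{B_R'}$. For every $\gamma\in\Sigma$, every $\Psi\in\PP_\gamma\setminus\{0\}$ is the profile of a local solution with $h=0$.
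\end{Theorem}

For global solutions, the order is controlled by the potential.

\begin{Theorem}\label{Tq}
Let $\Omega$ be of class $C^{1,1}$ and assume \eqref{hp}. At every point of $\partial\Omega$, the vanishing order of a nontrivial global solution satisfies
\[
\gamma\le C\big(1+\|h\|_{W^{1,p}(\Omega)}^{1/\sigma}\big),\qquad C=C(N,s,p,\Omega).
\]
In particular $\gamma\le C(1+\lambda^{1/(2s)})$ for Neumann and Dirichlet eigenfunctions with eigenvalue $\lambda$.
\end{Theorem}

The power $1/(2s)$ corresponds to the bound of Donnelly and Fefferman \cite{DF}. We do not know whether it is attained at boundary points.

The plan of the proof is that of \cite{DFV}: extension, straightening by the map of Adolfsson and Escauriaza \cite{AE}, Pohozaev formula, monotonicity, blow-up. The main new ingredient is the extension \eqref{extprob}, which moves the critical potential into the weight. Dividing by a positive solution is a classical device, see \cite{FLS,STV}, and the resulting energy identity is of Douglas type \cite{Do}. However, $w$ behaves like $t^{1-2s}$ above $\Omega$ and like $t^{1+2s}$ above its exterior, so it is not an $A_2$ weight, and $\Theta$ is discontinuous along $\partial\Omega$. We show that $\log\Theta$ nevertheless has bounded derivatives along Lipschitz fields tangent to $\partial\Omega$. The map used in \cite{DFV} makes the Pohozaev vector field tangent, and this is what allows the method to work.

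We derive the Pohozaev formula by inner variations rather than by approximating domains. We use the solid frequency function of Kukavica \cite{Ku}, see also \cite{Zh,BG}, because it tracks the size of $h$. The blow-up step uses arguments that are standard for conical singularities \cite{Ko,Si}. Theorem \ref{Tall} relies on a Runge approximation in the spirit of \cite{DSV,GSU}.

Section \ref{s2} contains the extension, the estimates on the weight and the Pohozaev identity. The monotonicity formula is proved in Section \ref{s3}, and the four theorems in Section \ref{s4}. Appendix \ref{A} gives a lower bound needed only for Theorem \ref{Tq}. Appendix \ref{B} classifies the homogeneous solutions.

\section{Functional setting and construction of the extension}\label{s2}

In Sections \ref{s2} and \ref{s3}, constants depend only on $N,s,p,\Omega,R$ and the $C^{1,1}$ norm of $g$, unless stated otherwise. For a weight $\omega$, the space $H^1(\mathcal O,\omega)$ consists of the functions in $H^1_{\rm loc}(\mathcal O)$ with $\int_{\mathcal O}\omega(\Phi^2+|\nabla\Phi|^2)<\infty$. We set
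\[
n=N+2-2s,\qquad\delta=\min\{s,\sigma\},\qquad\Lambda=\|h\|_{W^{1,p}(\Omega)},\qquad\tau=2+\Lambda^{1/\sigma}.
\]
The kernel $P$ is homogeneous of degree $-N$ and satisfies
\begin{equation}\label{P}
\dv(t^{1-2s}\nabla P)=0,\qquad(|x|+t)|\nabla_xP|+t|\partial_tP|\le CP .
\end{equation}

\subsection{A local extension of the regional operator}
Let $\mathcal L$ be the space of bounded Lipschitz functions on $\overline{\R^{N+1}_+}$; in case (D) they are required to vanish near $\partial\Omega\times\{0\}$. For large $|z|$ we have $P(x-\xi,t)\simeq t^{2s}|z|^{-N-2s}$ uniformly in $\xi\in\Omega$. Since the factor $t^{2s}$ cancels in $V$,
\begin{equation}\label{far}
w\le Ct^{1+2s}|z|^{-2N-4s},\qquad|V|+|\nabla V|\le C\|u\|_{L^1(\Omega)}\qquad\text{for large }|z|.
\end{equation}
Thus $w$ is integrable. Using also $\|U(\cdot,t)\|_{L^2}\le\|u\|_{L^2}$, we get
\begin{equation}\label{L2}
\int_{\R^{N+1}_+}wV^2\,dz=\int_{\R^{N+1}_+}t^{1-2s}U^2\,dz\le C\|u\|^2_{L^2(\Omega)} .
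\end{equation}
Let $\HH$ be the closure of $\mathcal L$ in $H^1(\R^{N+1}_+,w)$.

\begin{Proposition}\label{Pext}
Let $u\in X$. There are $\Xi_k\in\mathcal L$ with $\Xi_k\to V$ in $\HH$ and $\Xi_k(\cdot,0)\to u$ in $H^s(\Omega)$. Moreover $\int w|\nabla V|^2\,dz=\kappa_s\E(u,u)$ and
\begin{equation}\label{dou}
\int_{\R^{N+1}_+}w\nabla V\cdot\nabla\Phi\,dz=\kappa_s\E(u,\Phi(\cdot,0))\qquad\text{for all }\Phi\in\mathcal L .
\end{equation}
\end{Proposition}

\begin{proof}
\emph{Step 1: proof of \eqref{dou}.} Identify $\xi\in\R^N$ with $(\xi,0)$ and put $P_\xi(z)=P(x-\xi,t)$. For $\xi\ne\eta$ the vector field
\[
J_{\xi,\eta}=t^{1-2s}(P_\eta\nabla P_\xi-P_\xi\nabla P_\eta)
=\frac{(N+2s)a_{N,s}^2\,t^{1+2s}}{|z-\xi|^{N+2s}|z-\eta|^{N+2s}}\Big(\frac{z-\eta}{|z-\eta|^2}-\frac{z-\xi}{|z-\xi|^2}\Big)
\]
is divergence free and vanishes on $\{t=0\}\setminus\{\xi,\eta\}$. It is $O(|z-\xi|^{-N})$ near $\xi$, similarly near $\eta$, and $O(|z|^{-2N-2s})$ at infinity. Hence it is integrable, and by scaling $\int|J_{\xi,\eta}|\,dz=C|\xi-\eta|^{1-N-2s}$.

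Apply the divergence theorem outside two small half balls about $\xi$ and $\eta$, and let their radii tend to zero. This gives
\begin{equation}\label{flow}
\int J_{\xi,\eta}\cdot\nabla\Phi\,dz=(N+2s)a_{N,s}^2\Big(\int_{\mathbb S^N_+}t^{1+2s}dS\Big)\frac{\Phi(\xi)-\Phi(\eta)}{|\xi-\eta|^{N+2s}}
=2sa_{N,s}\frac{\Phi(\xi)-\Phi(\eta)}{|\xi-\eta|^{N+2s}} .
\end{equation}
Here we used $(N+2s)\int_{\mathbb S^N_+}t^{1+2s}dS=2s\int_{\mathbb S^N_+}t^{2s-1}dS=2s/a_{N,s}$; the last equality is the normalization of $P$. Since $J_{\xi,\eta}=-J_{\eta,\xi}$,
\[
w\nabla V=t^{1-2s}(\Theta\nabla U-U\nabla\Theta)=\frac12\iint_{\Omega\times\Omega}(u(\xi)-u(\eta))J_{\xi,\eta}\,d\xi\,d\eta .
\]
By the Cauchy--Schwarz inequality, $\iint_{\Omega\times\Omega}|u(\xi)-u(\eta)||\xi-\eta|^{1-N-2s}<\infty$. So Fubini's theorem and \eqref{flow} give \eqref{dou}.

\emph{Step 2: Lipschitz data.} Suppose that $u=\Xi(\cdot,0)|_\Omega$ with $\Xi\in\mathcal L$; in this step constants depend on $\Xi$. Fix $\alpha$ with $s<\alpha<\min\{1,2s\}$. Then $\int_\Omega P_\xi(z)|u(\xi)-\Xi(z)|\,d\xi\le Ct^\alpha$. From
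\[
\Theta\nabla V=\int_\Omega(u(\xi)-\Xi(z))\nabla P_\xi\,d\xi-(V-\Xi)\nabla\Theta
\]
and \eqref{P} we obtain
\[
\Theta|V-\Xi|\le Ct^\alpha,\qquad\Theta|\nabla V|\le Ct^{\alpha-1},\qquad|V|+t|\nabla V|\le C .
\]
Together with \eqref{far}, these bounds show that $V\in H^1(\R^{N+1}_+,w)$ and that
\[
\eps^{-2}\int_{\{t<2\eps\}}w(V-\Xi)^2\,dz\le C(\eps^{2\alpha-2s}+\eps^{2s}).
\]
Let $\phi$ be smooth, with $\phi=0$ on $[0,1]$ and $\phi=1$ on $[2,\infty)$. It follows that
\begin{equation}\label{cut}
\phi(t/\eps)(V-\Xi)\to V-\Xi\quad\text{in $H^1(\R^{N+1}_+,w)$ as }\eps\to0^+ .
\end{equation}
The functions $\Xi+\phi(t/\eps)(V-\Xi)$ belong to $\mathcal L$, have trace $u$ and converge to $V$. Using them in \eqref{dou} gives the energy identity.

\emph{Step 3.} The data of Step 2 are dense in $X$. The general case follows from the energy identity and \eqref{L2}.
\end{proof}

\subsection{Straightening the boundary}\label{s:F}
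Let $\varrho_\eps$ be a standard mollifier on $\R^{N-1}$ and set
\[
F(y)=\big(y'-y_N(\varrho_{|y_N|}*\nabla g)(y'),\ y_N+g(y')\big),\qquad\widehat F(y,t)=(F(y),t).
\]
By \cite[Section 2.1]{DFV}, which follows \cite{AE}, $F$ is a $C^{1,1}$ diffeomorphism of some ball $B'_{4R_2}$ onto an open subset of $B_R'$, with $F(0)=0$ and $DF(0)=\mathrm{Id}$. In that ball $F(y)\in\Omega$ if and only if $y_N>0$, and we may assume $|DF-\mathrm{Id}|\le1/2$. On $\{y_N=0\}$ the vector $\partial_NF=(-\nabla g,1)$ is orthogonal to $\partial_1F,\dots,\partial_{N-1}F$.

For $z=(y,t)$ define
\[
A=(D\widehat F^{\,T}D\widehat F)^{-1},\qquad Z=Az,\qquad\mu=\frac{Z\cdot z}{|z|^2},\qquad\beta=\frac Z\mu .
\]
The matrix $A$ is Lipschitz and $A(0)=\mathrm{Id}$. By the orthogonality just noted, $A_{Ni}=O(|y_N|)$ for $i<N$. Therefore
\begin{gather}
Z_i=y_i+O(|y|^2)\ \ (i<N),\qquad Z_N=y_N(1+O(|y|)),\qquad Z_{N+1}=t,\label{Z}\\
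\mu=1+O(|z|),\qquad|\nabla\mu|\le C,\qquad DZ=\mathrm{Id}+O(|z|),\qquad D\beta=\mathrm{Id}+O(|z|).\label{beta}
\end{gather}
The next lemma is the main estimate on the weight.

\begin{Lemma}\label{Lw}
In $B^+_{R_2}$ the function $\widetilde\Theta=\Theta\circ\widehat F$ satisfies
\begin{gather}
|\widetilde\Theta-\Theta_0|\le C|z|^s\Theta_0,\label{wa}\\
|\nabla_{y'}\widetilde\Theta|+|y_N\partial_N\widetilde\Theta|+|t\partial_t\widetilde\Theta|\le C\widetilde\Theta,\label{wb}\\
|z\cdot\nabla\widetilde\Theta|\le C|z|^s\widetilde\Theta .\label{wc}
\end{gather}
\end{Lemma}

\begin{proof}
Let $\mathcal O$ be $\Omega$ or the half-space, and let $\Theta_{\mathcal O}$ be $\Theta$ or $\Theta_0$ accordingly. For bounded $z=(x,t)$ we have $|\mathcal O\cap B'_{|z|}|\ge c|z|^N$. This gives the first of the inequalities
\begin{equation}\label{mom}
t^{2s}\le C|z|^{2s}\Theta_{\mathcal O}(z),\qquad\int_{\mathcal O}P(x-\xi,t)|\xi|^s\,d\xi\le C|z|^s\Theta_{\mathcal O}(z).
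\end{equation}
The second follows from the first, because the region $|\xi|>2|z|$ contributes at most $Ct^{2s}|z|^{-s}$.

A change of variables gives
\[
\widetilde\Theta(y,t)=\int_{\Pi_{2R_2}}P(F(y)-F(\eta),t)\det DF(\eta)\,d\eta+O(t^{2s}),
\]
and the integrand equals $P(y-\eta,t)(1+O(|y|+|\eta|))$. Also $\Theta_0(y,t)=\int_{\Pi_{2R_2}}P(y-\eta,t)\,d\eta+O(t^{2s})$. Thus \eqref{wa} follows from \eqref{mom}.

Let $v$ be one of the fields $e_1,\dots,e_{N-1}$, $y_Ne_N$, $y$. Let $T$ be the field $(DF\,v)\circ F^{-1}$, multiplied by a cut-off which is supported in $F(B'_{4R_2})$ and equals $1$ on $F(B'_{2R_2})$. Then $T$ is Lipschitz on $\R^N$ and tangent to $\partial\Omega$, and $v\cdot\nabla_y\widetilde\Theta=(T\cdot\nabla_x\Theta)\circ\widehat F$ in $B_{R_2}^+$. Since $\int_\Omega\dv_\xi(P(x-\xi,t)T(\xi))\,d\xi=0$,
\begin{equation}\label{comm}
T(x)\cdot\nabla_x\Theta=\int_\Omega\big[(T(x)-T(\xi))\cdot\nabla_xP(x-\xi,t)+P(x-\xi,t)\dv T(\xi)\big]\,d\xi .
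\end{equation}
With \eqref{P}, this proves \eqref{wb}.

For $v=y$ we have $DT(\xi)=\mathrm{Id}+O(|\xi|)$ a.e.\ in $\R^N$. Add $t\partial_t\Theta$ to \eqref{comm} and use Euler's identity $x\cdot\nabla_xP+t\partial_tP+NP=0$. The main terms cancel, and
\[
|T\cdot\nabla_x\Theta+t\partial_t\Theta|\le C\int_\Omega(|x|+|\xi|)P(x-\xi,t)\,d\xi .
\]
As $\Omega$ is bounded, \eqref{wc} follows from \eqref{mom}.
\end{proof}

The weight in the new variables is $m=t^{1-2s}\widetilde\Theta^2\det DF$. By \eqref{Z} and \eqref{wb} we have $|(Z-z)\cdot\nabla\widetilde\Theta|\le C|z|\widetilde\Theta$. Hence Lemma \ref{Lw} and \eqref{beta} give
\begin{equation}\label{m}
m=(1+O(|z|^s))w_0,\qquad\dv(mZ)=(n+O(|z|^s))m,\qquad\dv(m\beta)=(n+O(|z|^s))m .
\end{equation}
We fix $R_1\le\min\{R_2,1\}$ so that $m/w_0$ and the eigenvalues of $A$ lie in $[1/2,2]$ throughout $B^+_{R_1}$.

\subsection{Trace inequalities and the straightened problem}
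Call a Lipschitz function on $\overline{B_r^+}$ \emph{admissible} if we are in case (N), or if it vanishes near $\{y_N=t=0\}$. Let $\HH_r$ be the closure of the admissible functions in $H^1(B_r^+,w_0)$. Let $\HH_r^0$ be the closure of those which vanish for $|z|=r$. The symbol $\|\cdot\|$ denotes the norm of $L^2(w_0)$.

On $\{y_N>0\}$ we have $1/2\le\Theta_0\le1$. Reflect evenly from this region and apply the usual trace theorem for the weight $t^{1-2s}$, see \cite[Proposition 2.1]{JLX}. This gives a continuous trace $\HH_r\to H^s(\Pi_r)\subset L^{2N/(N-2s)}(\Pi_r)$.

\begin{Lemma}
For $\Phi\in\HH_r^0$ and $f\in L^p(\Pi_r)$,
\begin{equation}\label{tr}
\|\Phi\|\le\frac{2r}n\|\nabla\Phi\|,\qquad\int_{\Pi_r}|f|\Phi^2\,dy\le C\|f\|_{L^p}\|\nabla\Phi\|^{2-\sigma}\|\Phi\|^\sigma .
\end{equation}
\end{Lemma}

\begin{proof}
We may take $\Phi$ Lipschitz and extend it by zero. The first inequality follows by integrating $\dv(w_0\Phi^2z)=nw_0\Phi^2+2w_0\Phi\,z\cdot\nabla\Phi$.

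By reflection and the Sobolev trace inequality, $\|\Phi\|_{L^{2N/(N-2s)}(\Pi_r)}\le C\|\nabla\Phi\|$. Next,
\[
\Phi(y,0)^2\le2\Phi(y,t)^2+Ct^{2s}\int_0^\infty\theta^{1-2s}|\partial_t\Phi(y,\theta)|^2\,d\theta .
\]
Average over $t\in(0,\eps)$ with weight $t^{1-2s}$, integrate over $\Pi_r$, and choose $\eps=\|\Phi\|/\|\nabla\Phi\|$. We get $\|\Phi\|_{L^2(\Pi_r)}\le C\|\nabla\Phi\|^{1-s}\|\Phi\|^s$. The second inequality now follows from H\"older's inequality, interpolating the two bounds with exponents $\frac N{2sp}$ and $1-\frac N{2sp}$.
\end{proof}

Let $u$ be a local solution, $W=V\circ\widehat F$ and $q=\kappa_s(h\circ F)\det DF$. Then $\|q\|_{W^{1,p}(\Pi_{R_1})}\le C\Lambda$. By Proposition \ref{Pext}, $W$ belongs to $\HH_{R_1}$, has trace $u\circ F$, and for $r\le R_1$ satisfies
\begin{equation}\label{W}
\int_{B_r^+}mA\nabla W\cdot\nabla\Phi\,dz=\int_{\Pi_r}qW\Phi\,dy\qquad\text{for all }\Phi\in\HH_r^0 .
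\end{equation}

\subsection{A Pohozaev-type identity}
The following identity requires no regularity of $W$ at the edge $\{y_N=t=0\}$.

\begin{Proposition}\label{Ppoh}
Let $r<R_1$. Let $Y=(Y',Y_{N+1})$ be a Lipschitz field on $\R^{N+1}$ which vanishes for $|z|\ge r$, with $Y_N=0$ on $\{y_N=0\}$ and $Y_{N+1}=0$ on $\{t=0\}$. Then
\begin{multline}\label{poh}
\int_{B_r^+}\Big[\dv(mY)A\nabla W\cdot\nabla W+m(\partial_YA)\nabla W\cdot\nabla W-2mA\nabla W\cdot DY^T\nabla W\Big]dz\\
=\int_{\Pi_r}\dv_y(qY')\,W^2\,dy .
\end{multline}
\end{Proposition}

\begin{proof}
In this proof constants may depend on $Y$, $q$ and $W$. For small $|\eps|$ the map $T_\eps=\mathrm{Id}+\eps Y$ is bi-Lipschitz, preserves $B_r^+$, and multiplies $y_N$ and $t$ by factors $1+O(\eps)$. So \eqref{wb} gives
\begin{equation}\label{mT}
|m\circ T_\eps-m|\le C|\eps|m .
\end{equation}
Composition with $T_\eps^{\pm1}$ is therefore bounded on $H^1(B_r^+,w_0)$, and it preserves admissible functions. Hence $W_\eps=W\circ T_\eps^{-1}$ satisfies $W_\eps-W\in\HH_r^0$. Integrating $\nabla W$ along the segments $[z,T_\eps z]$ shows that $\|W_\eps-W\|\le C|\eps|$.

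Let $\mathcal Q(\Phi)=\int_{B_r^+}mA\nabla\Phi\cdot\nabla\Phi-\int_{\Pi_r}q\Phi^2$. By \eqref{tr} and Young's inequality, $\mathcal Q(\Phi)\ge-C\|\Phi\|^2$ on $\HH_r^0$. By \eqref{W},
\begin{equation}\label{min}
\mathcal Q(W_\eps)-\mathcal Q(W)=\mathcal Q(W_\eps-W)\ge-C\eps^2 .
\end{equation}
On the other hand,
\begin{multline*}
\mathcal Q(W_\eps)=\int_{B_r^+}\big((mA)\circ T_\eps\big)DT_\eps^{-T}\nabla W\cdot DT_\eps^{-T}\nabla W\,\det DT_\eps\,dz\\
-\int_{\Pi_r}(q\circ T_\eps)W^2\det(\mathrm{Id}+\eps D_yY')\,dy .
\end{multline*}
The first integral is differentiable at $\eps=0$ by Rademacher's theorem, \eqref{mT} and dominated convergence. The second is too, because $(q\circ T_\eps-q)/\eps\to Y'\cdot\nabla q$ in $L^{N/(2s)}(\Pi_r)$ and $W^2\in L^{N/(N-2s)}(\Pi_r)$. The derivative of $\mathcal Q(W_\eps)$ at $0$ is the difference of the two sides of \eqref{poh}. It vanishes because \eqref{min} holds for both signs of $\eps$.
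\end{proof}

\section{The Almgren frequency function}\label{s3}

Let $u\not\equiv0$ be a local solution. For $r\in(0,R_1)$ put $\zeta=(1-|z|^2/r^2)_+$ and
\begin{align*}
H(r)&=\int_{B_r^+}m\mu W^2\zeta^\tau\,dz,&
D(r)&=\int_{B_r^+}mA\nabla W\cdot\nabla W\,\zeta^{\tau+1}dz,\\
I(r)&=\int_{B_r^+}mW(Z\cdot\nabla W)\zeta^\tau\,dz,&
E(r)&=D(r)-\int_{\Pi_r}qW^2\zeta^{\tau+1}dy,\\
K(r)&=\int_{B_r^+}\frac m\mu(Z\cdot\nabla W)^2\zeta^\tau\,dz,&
G(r)&=\int_{\Pi_r}(|q|+|\nabla q|)W^2\zeta^{\tau+1}dy .
\end{align*}
These are $C^1$ functions of $r$, since $\tau\ge2$. The function $U$ is real analytic in $\R^{N+1}_+$ and not identically zero, so $H>0$. We define the frequency by
\[
\N(r)=\frac{I(r)}{H(r)} .
\]

\begin{Lemma}
For $r\in(0,R_1)$,
\begin{gather}
rH'=(n+O(r^s))H+2I,\qquad r^2E=2(\tau+1)I,\label{H'}\\
rE'=(n-2)E+4(\tau+1)r^{-2}K+O(r^sD+G).\label{E'}
\end{gather}
\end{Lemma}

\begin{proof}
Since $\beta\cdot z=|z|^2$, we have $r\partial_r\zeta=-\beta\cdot\nabla\zeta$. Thus $rH'=-\int mW^2Z\cdot\nabla\zeta^\tau$. We integrate by parts, first with a Lipschitz function in place of $W$. There is no term on $\{t=0\}$, because $mZ_{N+1}=O(t^{2-2s})$. Now \eqref{m} gives the first identity. The second is \eqref{W} with $\Phi=W\zeta^{\tau+1}$.

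For \eqref{E'} take $Y=\zeta^{\tau+1}\beta$ in Proposition \ref{Ppoh}; this is allowed by \eqref{Z}. By \eqref{beta} and \eqref{m}, the three terms on the left of \eqref{poh} are
\[
(n+O(r^s))D-rD',\qquad O(r)D,\qquad-(2+O(r))D+4(\tau+1)r^{-2}K .
\]
The right-hand side is $O(G)-r(D-E)'$. Since $|D-E|\le G$, we obtain \eqref{E'}.
\end{proof}

The choice of $\tau$ makes the potential a small perturbation on a ball which does not depend on $h$.

\begin{Lemma}\label{Lpot}
Let $M=D+G+\tau^2r^{-2}H$. There is $R_0\in(0,R_1)$, independent of $u$ and $h$, such that for $r\le R_0$
\[
G\le Cr^\sigma M,\qquad\N\ge-\frac\tau4,\qquad\frac{r^2M}{\tau H}\le C(\N+\tau).
\]
\end{Lemma}

\begin{proof}
Let $\Phi=W\zeta^{(\tau+1)/2}\in\HH_r^0$, so that $\|\Phi\|^2\le CH$. Direct differentiation gives $rH'=2\tau r^{-2}\int m\mu W^2|z|^2\zeta^{\tau-1}$. Hence, by \eqref{H'},
\[
\|\nabla\Phi\|^2\le CD+C\tau r^{-1}H'\le C\big(D+\tau r^{-2}H+|E|\big)\le CM .
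\]
Also $\|\Phi\|^2\le C(r/\tau)^2M$. So \eqref{tr} gives $G\le C\Lambda(r/\tau)^\sigma M\le Cr^\sigma M$.

Choose $R_0$ so that $G\le M/4$ for $r\le R_0$. Since $D\le E+G$, we find
\[
\tau^2r^{-2}H\le M\le2(E+\tau^2r^{-2}H).
\]
The other two claims follow from $r^2E=2(\tau+1)\N H$.
\end{proof}

\begin{Proposition}\label{Pmon}
There is $C_0$, independent of $u$ and $h$, such that $r\mapsto e^{C_0r^\delta}(\N(r)+\tau)$ is nondecreasing on $(0,R_0]$.
\end{Proposition}

\begin{proof}
By \eqref{H'}, \eqref{E'} and Lemma \ref{Lpot},
\[
rI'=nI+2K+O(r^{2+\delta}M/\tau)=nI+2K+O(r^\delta)(\N+\tau)H .
\]
Since $|\N|\le\N+\tau$, it follows that
\[
r\N'=2\,\frac{KH-I^2}{H^2}+O(r^\delta)(\N+\tau).
\]
The first term is nonnegative by the Cauchy--Schwarz inequality.
\end{proof}

\begin{Corollary}\label{Cfin}
The number $\N_*=\sup_{(0,R_0/2]}(\N+\tau)$ is finite, and for some $c(u,h)>0$
\begin{equation}\label{fin}
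\int_{B_r^+}w_0W^2\,dz\ge c(u,h)\,r^{C\N_*}\qquad\text{for }0<r\le R_0/2 .
\end{equation}
If $u$ is a global solution, then $\N_*\le C\tau$.
\end{Corollary}

\begin{proof}
Finiteness follows from Proposition \ref{Pmon}. As $\N_*\ge1$, \eqref{H'} gives $rH'/H\le C\N_*$, and integration yields \eqref{fin}.

Let $u$ be a global solution with $\|u\|_{L^2}=1$. By \eqref{L2}, $H(R_0)\le C$. Since $\widehat F(B^+_{R_0/4})\supset B^+_{R_0/8}$, Lemma \ref{LA} gives
\[
H(R_0/2)\ge\frac12\Big(\frac34\Big)^\tau\int_{B^+_{R_0/8}}t^{1-2s}U^2\,dz\ge e^{-C\tau}.
\]
Integrating $H'/H$ over $[R_0/2,R_0]$ and using \eqref{H'}, we find a point of this interval where $\N\le C\tau$. Proposition \ref{Pmon} completes the proof.
\end{proof}

\section{Blow-up analysis and vanishing orders}\label{s4}

\subsection{Local asymptotics}
A \emph{model solution} in $B_r^+$ is a function $S\in\HH_r$ with $\int w_0\nabla S\cdot\nabla\Phi=0$ for all $\Phi\in\HH^0_r$. We use the scaled norms
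\[
\|f\|_{(r)}^2=r^{-n}\int_{B_r^+}w_0f^2\,dz=\int_{B_1^+}w_0f(rz)^2\,dz .
\]
By Proposition \ref{PB}, a model solution has an orthogonal expansion
\begin{equation}\label{exp}
S=\sum_{\gamma\in\Sigma}S_\gamma,\qquad S_\gamma\in\PP_\gamma,\qquad\|S\|^2_{(r')}=\sum_{\gamma\in\Sigma}(r')^{2\gamma}\|S_\gamma\|_{(1)}^2\quad\text{for }0<r'\le r .
\end{equation}

\begin{Lemma}\label{Lapp}
Let $W_r=W(r\,\cdot)$. There are $C,r_0>0$, which depend on $\Lambda$ but not on $u$, such that for $r\le r_0$
\begin{equation}\label{res}
\Big|\int_{B_1^+}w_0\nabla W_r\cdot\nabla\Phi\,dz\Big|\le Cr^\delta\|W\|_{(2r)}\|\nabla\Phi\|\qquad\text{for all }\Phi\in\HH_1^0 .
\end{equation}
Moreover, there is a model solution $S$ in $B_r^+$ with $\|W-S\|_{(r)}\le Cr^\delta\|W\|_{(2r)}$.
\end{Lemma}

\begin{proof}
By \eqref{W} and \eqref{m}, for $\Phi\in\HH_2^0$ we have
\[
\int_{B_2^+}w_0A_r\nabla W_r\cdot\nabla\Phi\,dz=\int_{\Pi_2}q_rW_r\Phi\,dy,
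\]
where $A_r=\mathrm{Id}+O(r^s)$, $q_r=r^{2s}q(r\,\cdot)$ and $\|q_r\|_{L^p(\Pi_2)}\le Cr^\sigma$. Take $\Phi=\phi^2W_r$, with $\phi$ a cut-off, and apply \eqref{tr} to $\phi W_r$. For small $r$ this gives the Caccioppoli inequality $\|W_r\|_{\HH_1}\le C\|W\|_{(2r)}$. The equation and the trace embedding then give \eqref{res}.

By the Riesz theorem, the functional in \eqref{res} equals $\int w_0\nabla f\cdot\nabla\Phi$ for some $f\in\HH_1^0$. By \eqref{tr}, $\|f\|\le Cr^\delta\|W\|_{(2r)}$. Take $S=W-f(\cdot/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TV}]
Here constants may depend on $u$ and $h$. Let
\[
\gamma=\sup\{\kappa\in\R:\ \|W\|_{(r)}=O(r^\kappa)\text{ as }r\to0^+\}.
\]
Clearly $\gamma\ge-n/2$, and \eqref{fin} gives
\begin{equation}\label{gam}
n+2\gamma\le C\N_*<\infty,
\end{equation}
with $C$ as in \eqref{fin}. Since $\Sigma$ is locally finite, we can pick $\eps\in(0,\delta/2]$ with $\Sigma\cap[\gamma-2\eps,\gamma+2\eps]\subset\{\gamma\}$.

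Let $r_i=2^{-i}$ with $i$ large. As $\|W\|_{(r)}=O(r^{\gamma-\eps})$, Lemma \ref{Lapp} provides model solutions $S_i$ in $B^+_{r_i}$ with $\|W-S_i\|_{(r_i)}\le Cr_i^{\gamma+\eps}$. Hence
\begin{equation}\label{diff}
\|S_{i+1}-S_i\|_{(r_{i+1})}\le Cr_i^{\gamma+\eps}.
\end{equation}
Split $S_i=S_i^-+S_i^0+S_i^+$ into the terms of \eqref{exp} of degree less than, equal to and greater than $\gamma$. By orthogonality, \eqref{diff} holds for each of the three parts. With $a_i^\pm=\|S_i^\pm\|_{(r_i)}$ we obtain
\[
a^+_{i+1}\le2^{-\gamma-2\eps}a_i^++Cr_i^{\gamma+\eps},\qquad
a_i^-\le2^{\gamma-2\eps}a^-_{i+1}+Cr_i^{\gamma+\eps},\qquad
\|S^0_{i+1}-S_i^0\|_{(1)}\le Cr_i^\eps .
\]
The first inequality gives $a_i^+\le Cr_i^{\gamma+\eps}$. Iterating the second gives
\[
a_i^-\le2^{l(\gamma-2\eps)}a^-_{i+l}+Cr_i^{\gamma+\eps}\qquad\text{for all }l\ge1 .
\]
Since $a^-_{i+l}\le Cr_{i+l}^{\gamma-\eps}$, letting $l\to\infty$ yields $a_i^-\le Cr_i^{\gamma+\eps}$. The third inequality shows that $S_i^0$ converges to some $\Psi\in\PP_\gamma$, with $\|S_i^0-\Psi\|_{(1)}\le Cr_i^\eps$; here $\PP_\gamma=\{0\}$ if $\gamma\notin\Sigma$. Altogether,
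\[
\|W-\Psi\|_{(r)}=O(r^{\gamma+\eps}).
\]
The definition of $\gamma$ forces $\Psi\ne0$, and so $\gamma\in\Sigma$.

Since $\Psi$ is a model solution, the left side of \eqref{res} does not change if $W_r$ is replaced by $f=(W-\Psi)(r\,\cdot)$. Taking $\Phi=\phi^2f$, with $\phi$ a cut-off, we get $\|f\|_{\HH_{1/2}}=O(r^{\gamma+\eps})$. The theorem follows by rescaling and taking traces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tu}]
By Theorem \ref{TV} and scaling, $\lambda^{-\gamma}(u\mathbf 1_\Omega)(F(\lambda y))$ converges to $\Psi(y,0)\mathbf 1_{\{y_N>0\}}$ in $L^2(B_2')$. The maps $\lambda^{-1}F^{-1}(\lambda\,\cdot)$ tend to the identity in $C^1(\overline{B_1'})$, so composing with them gives the stated convergence. The limit is nonzero by Remark \ref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tq}]
After a rigid motion, \eqref{C11} holds at each boundary point with uniform bounds. So the constants of Sections \ref{s2} and \ref{s3} are uniform on $\partial\Omega$. By \eqref{gam} and Corollary \ref{Cfin}, $\gamma\le C\tau$. For eigenfunctions take $h=\lambda$ and $p=\infty$.
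\end{proof}

\subsection{Realization of the profiles}
In this subsection $h=0$ and $\Omega\not\subset\overline{B_R'}$.

\begin{Lemma}\label{Lrunge}
Let $4r\le R_1$, and let $S\in\HH_{4r}$ solve \eqref{W} in $B^+_{4r}$ with $q=0$. Then $S$ is a limit in $L^2(B^+_{2r},w_0)$ of functions $V_u\circ\widehat F$, with $u$ a local solution.
\end{Lemma}

\begin{proof}
Let $f\in L^2(w)$ vanish outside $\mathcal O=\widehat F(B^+_{2r})$, and suppose that $\int wfV_u=0$ for all local solutions $u$. We must show that $\int_{\mathcal O}wf\,S\circ\widehat F^{-1}=0$.

Since $\Omega\setminus B_R'$ has positive measure, $\E$ is coercive on $X_R$. So every element of $X$ is the sum of an element of $X_R$ and a local solution. Also, by \eqref{L2}, there is $\varphi\in X_R$ with
\begin{equation}\label{dual1}
\kappa_s\E(\varphi,v)=\int wfV_v\,dz
\end{equation}
for all $v\in X_R$. Both sides vanish when $v$ is a local solution, so \eqref{dual1} holds for all $v\in X$.

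For $\Phi\in C_c^\infty(\R^{N+1}_+)$, the equation $\dv(t^{1-2s}\nabla\Theta)=0$ and Hardy's inequality in $t$ give
\[
\int w|\nabla\Phi|^2\,dz=\int t^{1-2s}|\nabla(\Theta\Phi)|^2\,dz\ge s^2\int wt^{-2}\Phi^2\,dz .
\]
Let $\mathcal K$ be the completion of $C_c^\infty(\R^{N+1}_+)$ for this energy, and let $\Phi_0\in\mathcal K$ represent the functional $\Phi\mapsto\int wf\Phi$. By \eqref{dou}, $\mathcal K$ is orthogonal in energy to every $V_v$. If $\Xi\in\mathcal L$ has trace $v$ on $\Omega$, then $\Xi-V_v\in\mathcal K$, by \eqref{cut} and a cut-off at infinity. Therefore $\Phi=V_\varphi+\Phi_0$ satisfies
\begin{equation}\label{dual2}
\int w\nabla\Phi\cdot\nabla\Xi\,dz=\kappa_s\E(\varphi,v)+\int wf(\Xi-V_v)\,dz=\int wf\,\Xi\,dz .
\end{equation}
By density, the outer equality holds for all $\Xi\in\HH$.

Take a small ball $\mathcal B\subset\R^{N+1}$, disjoint from $\mathcal O$ and centered at a point of $\Omega\setminus\overline{B_R'}$. In its upper half, $\Theta\ge1/2$, the function $t^{-2s}(1-\Theta)$ is smooth up to $t=0$, and $\Phi$ has zero trace. So $\Theta$, $\Phi$ and, by Hardy's inequality, $\Theta\Phi$ belong to $H^1(t^{1-2s})$ there. For $\Upsilon\in C_c^\infty(\mathcal B)$ we have $\Upsilon/\Theta\in\HH$ and
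\[
t^{1-2s}\nabla(\Theta\Phi)\cdot\nabla\Upsilon=w\nabla\Phi\cdot\nabla(\Upsilon/\Theta)+t^{1-2s}\nabla\Theta\cdot\nabla(\Phi\Upsilon).
\]
The first term on the right integrates to zero by \eqref{dual2}. The second does so because $\Phi\Upsilon$ has zero trace. Thus $\Theta\Phi$ is an energy solution of $\dv(t^{1-2s}\nabla\,\cdot)=0$ in a half ball, with zero Dirichlet and Neumann data on the flat part. Such a solution vanishes \cite[Proposition 2.2]{R1}.

By analyticity, $\Phi=0$ in the connected set $\R^{N+1}_+\setminus\overline{\mathcal O}$. Hence $\Phi\circ\widehat F\in\HH^0_{4r}$. In \eqref{dual2} take $\Xi=(\phi S)\circ\widehat F^{-1}$, where the cut-off $\phi$ equals $1$ for $|z|\le3r$ and $0$ for $|z|\ge4r$. The left side vanishes by the equation for $S$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tall}]
Fix $\kappa>\gamma$ with $\Sigma\cap(\gamma,\kappa]=\emptyset$. For a local solution consider the property
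\begin{equation}\label{star}
0<\|W\|_{(2r)}\le2^\kappa\|W\|_{(r)},\qquad\|W\|_{(r)}\le2^\kappa\|W\|_{(r/2)} .
\end{equation}
We claim that it passes from $r$ to $r/2$ when $r$ is small, uniformly in $u$. By \eqref{exp} and $\kappa\notin\Sigma$, there is $c>0$ such that model solutions in $B_r^+$ satisfy
\[
4^\kappa\|S\|^2_{(r/4)}+4^{-\kappa}\|S\|^2_{(r)}\ge(2+c)\|S\|^2_{(r/2)} .
\]
Under \eqref{star}, Lemma \ref{Lapp} gives $\|W-S\|_{(r)}\le Cr^\delta\|W\|_{(r/2)}$. So for small $r$ the same inequality holds for $W$, with $2$ in place of $2+c$. With \eqref{star} this gives $\|W\|_{(r/2)}\le2^\kappa\|W\|_{(r/4)}$, which proves the claim. By iteration, \eqref{star} at one small radius implies that the vanishing order is at most $\kappa$, hence at most $\gamma$.

Let $\PP=\bigoplus_{\gamma'\le\gamma}\PP_{\gamma'}$, a finite dimensional space invariant under dilations. For $\Psi\in\PP$, let $S\in\Psi+\HH^0_{4r}$ solve \eqref{W} in $B^+_{4r}$. Since $mA=w_0(\mathrm{Id}+O(r^s))$, the energy estimate and \eqref{tr} give $\|S-\Psi\|_{(2r)}\le Cr^s\|\Psi\|_{(2r)}$. Applying Lemma \ref{Lrunge} along a basis of $\PP$, we obtain a linear map $\Psi\mapsto u_\Psi$ into the local solutions with
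\[
\|V_{u_\Psi}\circ\widehat F-\Psi\|_{(2r)}\le2Cr^s\|\Psi\|_{(2r)} .
\]
Moreover $\|\Psi\|_{(2r')}\le2^\gamma\|\Psi\|_{(r')}$ for all $r'>0$. So, if $r$ is fixed small enough, \eqref{star} holds for $u_\Psi$ whenever $\Psi\ne0$. Thus the $u_\Psi$ form a space $\mathcal V$ of dimension $\dim\PP$ whose nonzero elements have order at most $\gamma$.

For $\gamma'\in\Sigma$, let $\mathcal V_{\gamma'}\subset\mathcal V$ consist of $0$ and the elements of order at least $\gamma'$. By Theorem \ref{TV}, $u\mapsto\lim_{\lambda\to0^+}\lambda^{-\gamma'}W(\lambda\,\cdot)$ is a linear map $\mathcal V_{\gamma'}\to\PP_{\gamma'}$. Its kernel is the next space of the filtration. The ranks of these maps for $\gamma'\le\gamma$ therefore add up to $\dim\mathcal V=\dim\PP$. Hence each of them is onto.
\end{proof}

\appendix

\section{A lower bound at unit scale}\label{A}

\begin{Lemma}\label{LA}
For each $r>0$ there is $C=C(N,s,p,\Omega,r)$ such that every global solution satisfies
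\[
\int_{(x_0,0)+B_r^+}t^{1-2s}U^2\,dz\ge e^{-C\tau}\|u\|^2_{L^2(\Omega)}\qquad\text{for all }x_0\in\partial\Omega .
\]
\end{Lemma}

\begin{proof}
Let $\|u\|_{L^2}=1$. Testing the equation with $u$ and using the H\"older and Sobolev inequalities, we get $\|u\|^2_{H^s}\le1+C\Lambda\|u\|_{H^s}^{2-\sigma/s}$. Hence $\|u\|_{H^s(\Omega)}\le C\tau^s$.

Since $s/2<1/2$, extension by zero is bounded from $H^{s/2}(\Omega)$ to $H^{s/2}(\R^N)$, see \cite[Section 1.4]{Gr}. By interpolation, $\|u\mathbf 1_\Omega\|_{H^{s/2}(\R^N)}\le C\tau^{s/2}$. So at least half of the $L^2$ mass of the Fourier transform of $u\mathbf 1_\Omega$ lies in a ball $\{|\xi|\le C\tau\}$. Convolution with $P(\cdot,1)$ has the multiplier $c|\xi|^sK_s(|\xi|)\ge c'e^{-2|\xi|}$, where $K_s$ is the modified Bessel function. Thus $\|U(\cdot,1)\|_{L^2}\ge e^{-C\tau}$. Setting $f=(1+|x|^2)^{(N+2s)/2}U$, we deduce
\begin{equation}\label{low}
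\sup_{\R^N}|f(\cdot,1)|\ge e^{-C\tau}.
\end{equation}

Identify $\R^N\cup\{\infty\}$ with $\mathbb S^N$ by stereographic projection. Then $(|x-\xi|^2+t^2)/(1+|x|^2)$ is a polynomial in $t$, $\xi$ and the point of the sphere, and it is positive on $\mathbb S^N\times(0,\infty)\times\overline\Omega$. So $f$ is real analytic on the connected manifold $\mathbb S^N\times(0,\infty)$. Near each compact subset it has a holomorphic extension whose domain and bound do not depend on $u$.

Let $\mathcal B\Subset\R^{N+1}_+$ be a ball. The three circles theorem along a finite chain of polydiscs, followed by the interior $L^2$--$L^\infty$ estimate for $U$, gives
\[
\sup_{\R^N}|f(\cdot,1)|\le C\|U\|^\theta_{L^2(\mathcal B)},
\]
with $C$ and $\theta\in(0,1)$ independent of $u$. There is a finite family of such balls with the property that each half ball in the statement contains one of them. The lemma now follows from \eqref{low}.
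\end{proof}

\section{Homogeneous solutions of the limit problem}\label{B}

In the coordinates $(y',\rho,\vartheta)$ one computes
\[
\Theta_0=k_s\int_\vartheta^\pi\sin^{2s-1}\theta\,d\theta,\qquad w_0=\rho^{1-2s}\omega(\vartheta),\qquad\omega=\varpi\Theta_0^2,\qquad\varpi=\sin^{1-2s}\vartheta,
\]
where $k_s>0$ is such that $\Theta_0=1$ at $\vartheta=0$. Consider the problem
\begin{equation}\label{SL}
-(\varpi f')'=\nu\varpi f\ \text{ in }(0,\pi),\qquad f(\pi)=0,\qquad(\varpi f')(0)=-k_sf(0).
\end{equation}
It is a regular Sturm--Liouville problem, because $\varpi$ and $1/\varpi$ are integrable. We use the following facts from \cite[Chapter 4]{Ze}. The eigenvalues $\nu_0<\nu_1<\cdots$ are simple and tend to infinity. The eigenfunctions $f_j$ form an orthogonal basis of $L^2(\varpi)$, and $f_j$ has $j$ interior zeros. Finally $\nu^D_{j-1}<\nu_j<\nu_j^N$ for $j\ge1$, where $\nu^D_j$ and $\nu^N_j$, $j\ge0$, are the eigenvalues obtained by imposing at $0$ the condition $f=0$ or $\varpi f'=0$.

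The positive function $\Theta_0$ solves \eqref{SL} with $\nu=0$, so $\nu_0=0$. By uniqueness for the Cauchy problem, $f_j(0)\ne0$. We normalize $f_j(0)=1$ and define
\[
\chi_j=f_j/\Theta_0 .
\]

\begin{Lemma}\label{LSL}
We have $\nu_j=b_j(b_j+1-2s)$ for $j\ge0$, and $j+2s-1<b_j<j+s$ for $j\ge1$. The functions $\chi_j$ are Lipschitz on $[0,\pi]$ and form an orthogonal basis of $L^2(\omega)$. They satisfy $-(\omega\chi_j')'=\nu_j\omega\chi_j$, and $\omega\chi_j'$ vanishes at both endpoints.
\end{Lemma}

\begin{proof}
Write $\nu=b(b+1-2s)$ and $\xi=\cos^2(\vartheta/2)$. The equation in \eqref{SL} becomes
\[
\xi(1-\xi)f_{\xi\xi}+(1-s)(1-2\xi)f_\xi+\nu f=0 .
\]
Up to a factor, its solution vanishing at $\vartheta=\pi$ is $f=\xi^s\,{}_2F_1(s-b,b+1-s;1+s;\xi)$. The connection formula at $\xi=1$ \cite[Section 15.10]{NIST} gives
\[
f=\frac{\Gamma(1+s)\Gamma(s)}{\Gamma(1+b)\Gamma(2s-b)}\,g_1(\xi)+\frac{\Gamma(1+s)\Gamma(-s)}\pi\,\sin\pi(s-b)\,(1-\xi)^sg_2(\xi),
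\]
where $g_1,g_2$ are analytic at $1$ and equal to $1$ there. So, up to nonzero factors depending only on $s$, the values $f(0)$ and $(\varpi f')(0)$ are
\[
\frac1{\Gamma(1+b)\Gamma(2s-b)}\qquad\text{and}\qquad\sin\pi(s-b).
\]
The condition at $0$ in \eqref{SL} says that this pair is proportional to its value at $b=0$, which is \eqref{ind}. Positive values of $\nu$ correspond increasingly to $b>\max\{0,2s-1\}$. The eigenvalues $\nu_j^D$ and $\nu_j^N$ correspond to $b=j+2s$ and $b=j+s$. This proves the assertions on $b_j$.

The basis property of the $\chi_j$ is that of the $f_j$. The equation and the endpoint values follow from $\omega\chi_j'=\varpi(\Theta_0f_j'-f_j\Theta_0')$. Since $\varpi f_j'$ is bounded, $|f_j|\le C\Theta_0$, so $\chi_j$ is bounded. Hence $|\omega\chi_j'|\le C\min\{\int_0^\vartheta\omega,\int_\vartheta^\pi\omega\}\le C\omega$.
\end{proof}

\begin{Proposition}\label{PB}
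The elements of $\PP_\gamma$ are model solutions in every $B_r^+$. The space $L^2(\mathbb S^N_+,w_0)$ is the orthogonal sum of the restrictions of the $\PP_\gamma$, $\gamma\in\Sigma$. Every model solution in $B_r^+$ has the expansion \eqref{exp}.
\end{Proposition}

\begin{proof}
\emph{The functions $\Psi=\Psi_{j,Q}$ are model solutions.} If $b_j=0$, we are in case (N) and $\Psi$ is a polynomial. If $b_j>0$, cutting $\Psi$ off in $\{\rho<\eps\}$ gives an admissible function, and the squared norm of the error is $O(\eps^{2b_j+1-2s})\to0$. So $\Psi\in\HH_r$. For $t>0$,
\[
w_0^{-1}\dv(w_0\nabla\,\cdot)=\Delta_{y'}+\partial_\rho^2+\frac{2-2s}\rho\partial_\rho+\frac1{\rho^2\omega}\partial_\vartheta(\omega\partial_\vartheta\,\cdot).
\]
By Lemma \ref{LSL}, the last three terms send $\rho^{b_j+2l}\chi_j$ to $4l(l+b_j+\frac12-s)\rho^{b_j+2l-2}\chi_j$. Hence \eqref{prof} solves the equation pointwise.

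Now integrate by parts in $\{\rho>\eps\}$ against an admissible function vanishing for $|z|=r$. There is no contribution from $\vartheta=0,\pi$, by Lemma \ref{LSL}. In case (D) the contribution from $\rho=\eps$ is zero for small $\eps$. In case (N) it is $O(\eps^{b_j+1-2s})$ for $j\ge1$ and $O(\eps^{3-2s})$ for $j=0$, so it tends to zero.

\emph{Orthogonality.} Let $S$ be a model solution in $B_r^+$, let $\Psi\in\PP_\gamma$, and put $\varphi(\lambda)=\int_{\mathbb S^N_+}w_0(\theta)S(\lambda\theta)\Psi(\theta)\,d\theta$. Let $\phi(|z|)$ be smooth, constant near $0$ and zero near $|z|=r$. Test the equation for $S$ with $\phi\Psi$, test the one for $\Psi$ with $\phi S$, and subtract. We get
\[
\int_0^r\phi'(\lambda)\lambda^{n-2+\gamma}\big(\lambda\varphi'(\lambda)-\gamma\varphi(\lambda)\big)\,d\lambda=0 .
\]
Since $\phi'\in C_c^\infty(0,r)$ is arbitrary,
\begin{equation}\label{coef}
\varphi(\lambda)=c\lambda^\gamma\quad\text{for some }c\in\R .
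\end{equation}
Taking $S\in\PP_{\gamma'}$ with $\gamma'\ne\gamma$ shows that $\PP_\gamma$ and $\PP_{\gamma'}$ are orthogonal on $\mathbb S^N_+$.

\emph{Completeness.} Parametrize $\mathbb S^N_+$ by $|y'|<1$ and $\vartheta\in(0,\pi)$. Then $\rho^2=1-|y'|^2$, and the weighted surface measure is the product $\rho^{1-2s}dy'\otimes\omega\,d\vartheta$. On the sphere $\Psi_{j,Q}=\rho^{b_j}\chi_j\widetilde Q(y')$, where $\widetilde Q$ is a polynomial with $\deg\widetilde Q\le\deg Q$.

For fixed $j$ the linear map $Q\mapsto\widetilde Q$ is injective, because the nonzero homogeneous parts of $Q$ give nonzero, mutually orthogonal functions. So it is a bijection on the polynomials of degree at most $k$, for each $k$. Polynomials are dense in $L^2(\{|y'|<1\},\rho^{2b_j+1-2s}dy')$, and the $\chi_j$ are a basis of $L^2(\omega)$. This proves completeness.

Finally, expanding $S(\lambda\,\cdot)$ on the sphere and using \eqref{coef}, we obtain \eqref{exp}.
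\end{proof}

\end{document}
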